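# Dynamic optimality in external memory within O(log log B), with no speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Farach-Colton and Kuszmaul proposed buffered propagation trees as the benchmark for dynamic optimality in external memory. Their Jεllo tree is $O(1/\delta)$-competitive if the adversary pays a factor $B^{3\delta}$ extra for restructuring and has a $B^{3\delta}$ times smaller cache. We give a deterministic dictionary that is $O(\log\log B)$-competitive with neither handicap; the best previous ratio in that setting was $O(\log B)$. Under their handicaps we improve $O(1/\delta)$ to $O(\log(2/\delta))$.

## 1. Previous results and what is new

A buffered propagation tree (BPT) is a weight-balanced $B^\varepsilon$-tree whose fanouts and pivots may vary between nodes and over time. Fix a sequence of $W$ inserts and updates and $R$ queries. Let $\mathrm{OPT}_K$ be the I/O cost of the best offline BPT that pays $K$ for each node it rebuilds. The case $K=1$ is full dynamic optimality.

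Put $K=B^{3\delta}$, with $0<\delta<1$. For $B=\Omega(\log N)$ and $B$ large in terms of $1/\delta$, Bender, Farach-Colton and Kuszmaul [1] prove two bounds for the Jεllo tree.

- With a $K$ times larger cache, it costs $O(\mathrm{OPT}_K/\delta)$.
- With equal caches, it costs $O(\mathrm{OPT}_K/\delta)+\min\{W/B^\delta,\ R\log B^\delta\}$.

Against $\mathrm{OPT}_1$ this gives the ratio $O(B^{3\delta}/\delta)$. That is never better than the $O(\log B)$ ratio of a non-adaptive buffered tree of constant fanout [2]. I know of no later improvement. Work on rotation-based trees, such as [3, 4], does not address buffering.

**Theorem 1.** Let the adversary have a cache of $M$ words, and let both structures start with $N_0\ge M$ keys. Assume $B$ and $M/B$ exceed suitable constants. There is a deterministic, comparison-based, linear-space online dictionary with the following costs, up to an additive $O((N_0/B)\log(2N_0/M))$.

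**(a)** With cache $M$, its cost is $O(\log\log B)\cdot \mathrm{OPT}_1$.

Suppose also, as in [1], that at most a constant fraction of the levels is cached, that is, $\log(N_0/B)=O(\log(2N_0/M))$. For $K\ge1$ put
$$\rho_K=\log\Bigl(2+\frac{\log B}{\log 2K}\Bigr).$$

**(b)** With cache $KM$, its cost is $O(\rho_K\,\mathrm{OPT}_K)$.

**(c)** With cache $M$, and for all $K$ simultaneously, its cost is
$$O\bigl(\rho_K\,\mathrm{OPT}_K+\min\{R\log\log 4K,\ WK^{1/10}/B\}\bigr).$$

Part (a) is the first $o(\log B)$ ratio against unrestricted BPTs. For $K=B^{3\delta}$ we have $\rho_K=O(\log(2/\delta))$, so (b) improves the main theorem of [1] exponentially in $1/\delta$. No relation between $B$, $\delta$ and $\log N$ is needed. We do not obtain a constant ratio for $K=1$. Like the theorems stated in [1], ours concern inserts, updates and queries.

**Approach and credit.** We start from a constant-degree buffer tree [2, 5], weight-balanced as in [6]. Queries install shortcuts across intervals of levels, chosen by van Emde Boas-style halving. Shortcuts are evicted by a rent rule adapted from Young's Landlord algorithm [7] and from the reordering-buffer algorithm of Englert and Westermann [8].

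There are $O(\log\log B)$ scales of shortcuts. Each scale costs $O(\mathrm{OPT}_1)$ (Section 5). All scales below about $\log K$ together cost $O(\mathrm{OPT}_K)$ (Section 6). The second argument borrows from [1] the idea of charging to levels above the ones being analysed.

## 2. The adversary

### 2.1 Model

A BPT node $x$ has a fixed key interval and a target size $s(x)$. The number of keys in the interval, counting buffered inserts, stays in $[s(x),\gamma s(x)]$ for a constant $\gamma$. Leaves have target size $B/2$. An internal node has a target fanout $f(x)\le B$. Its children partition its interval and have target size $s(x)/f(x)$. It has one buffer of capacity $B/f(x)$ per child, so it holds at most $\gamma B$ messages.

Each insert or update is a *message*, which enters the root and ends in a leaf. A query reads a root-to-leaf path. The tree has three moves.

- A *flush* moves any set of at most $2B/f(x)$ messages from a buffer of $x$ to its child. It costs 1.
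- A *balanced split* replaces a node by two with the same parameters. It is free.
- A *rebuild* replaces any set of nodes by new ones. It costs $K$ per node removed or created.

Overfull buffers must be flushed before anything else happens. Nodes of target size above $N/C$ are cached and cost nothing, where $N$ is the number of keys and $C=M/B$.

Two points are left implicit in [1], and we fix them as follows.

1. Fanouts are at least some constant $f_0>1$, so the height is logarithmic.
2. A rebuild may put a buffered message of a removed node $x$ into any new node $y$ on its search path with $s(y)\ge s(x)/f(x)$. So messages may move up arbitrarily, and down as far as one flush would take them. Some limit on descent is needed for the $\Omega((\log N)/B)$ cost per message that [1] uses.

### 2.2 Basic bounds

Until Section 7 we consider one *phase*, in which the number of keys stays in $[N,2N]$. Only messages issued in the phase are counted. We identify nodes with their key intervals and messages with their keys.

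Define the *level* $\ell(x)=\log_4(s(x)/B)$, and put $\eta=\log_4(N/M)$. We regard every node of level above $\eta$ as cached, which only helps the adversary. The root is cached and the leaves are not. Define:

- $Q$, the total number of uncached nodes on query paths;
- $F$, the number of flushes into uncached nodes;
- $G$, the number of uncached nodes removed or created by rebuilds.

The adversary pays at least $Q+F+KG$.

A *transfer* is the set of messages that one flush or rebuild moves from a node $x$ to an uncached node $y$ of lower level. Its *span* is $\sigma=\ell(x)-\ell(y)$. Its messages *cross* every level in $[\ell(y),\ell(x))$.

**Lemma 2.**

1. For $h\ge0$, the nodes of level above $h$ hold $O(N4^{-h})$ messages. In particular, cached nodes hold $O(M)$.
2. There are $O(F+G)$ transfers, and a transfer of span $\sigma$ has $O(B4^{-\sigma})$ messages.
3. $R(1+\eta/\log B)=O(Q)$ and $W(\eta+1)/B=O(F+G+N/B)$.
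4. There are $O(B(F+G)+N)$ incidences (message, uncached internal node that ever holds it).

*Proof.* (1) Nodes with target size in $[s,f_0s)$ are disjoint, so there are at most $2N/s$ of them. Sum the geometric series.

(2) This is immediate for flushes. Consider a node $y$ created by a rebuild. Its sources $x$ satisfy $s(x)/f(x)\le s(y)<s(x)$. They are therefore pairwise disjoint, and at most $\gamma+2$ of them meet $y$. Also, $y$ meets $O(s(y)f(x)/s(x))$ children of $x$, and each has a buffer of at most $B/f(x)$ messages.

(3) Consecutive levels on a path differ by at most $\log_4B$, which gives the first bound. By (1), at least $W(\lfloor\eta\rfloor+1)-O(N)$ crossings of the levels $0,\dots,\lfloor\eta\rfloor$ occur. One transfer supplies $O((\sigma+1)B4^{-\sigma})=O(B)$ of them.

(4) Each transfer, removed uncached node, or split of an uncached node accounts for $O(B)$ incidences. To count splits, consider the nonnegative sum $\sum_x(\mathrm{size}(x)/s(x)-1)$ over uncached nodes. It starts at $O(N/B)$, and grows by $O(1/B)$ per insert and $O(1)$ per rebuilt node. It drops by 1 per split. So there are $O(G+N/B)$ splits. ∎

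Put
$$\Lambda=Q+F+G+(\eta+1)N/B .$$

## 3. The data structure

Let $M'\ge M$ be our cache size.

### 3.1 The skeleton

Let $H\ge1$ be the least integer with $4^H\ge c_1N/M'$, where $c_1$ is a large constant. Then $H\le\eta+O(1)$.

The *skeleton* is a forest of search trees with leaves at level 0 and roots at level $H$. A leaf holds between $B$ and $4B$ records. A node at level $h$ has between $4^h/2$ and $2\cdot4^h$ leaves below it. A node that exceeds its upper bound is split as evenly as possible into two new nodes, which preserves the bounds. Thus degrees are at most 16, and $O(N/(B4^h))$ nodes ever exist at level $h$. The roots, their buffers and an index on them are kept in cache.

Messages carry timestamps. Each node stores the timestamp of the last message it received and ignores any message that is not newer. Both halves of a split inherit this timestamp. A leaf applies the messages it receives, and an internal node appends them to its buffer. A node is *current* if it has received every message issued so far in its interval.

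An insert or update is sent to the appropriate root. After every send we *settle*: while some buffer has at least $B$ messages, take a lowest such node and *drain* its $B$ oldest messages to its children. Splits are performed as they become necessary.

### 3.2 Pages

Halve the level interval $[0,H]$ recursively, as evenly as possible, down to length 1. Let $L$ be the largest power of two with $4^L\le B$.

A *segment* is a resulting interval $[b,h]$ whose length is between 2 and $L$. Its *scale* is the power of two $g$ with $g/2<h-b\le g$. Segments of one scale have disjoint interiors. The number of scales is at most $H$ and is $O(\log\log B)$. At scale $g$ we write
$$n=4^{g+1}.$$

A *station* $D$ is a segment $[b,h]$ together with a skeleton node $u$ at level $h$. Its *exits* are the level-$b$ descendants of $u$. There are at most $n$ of them, and at most $2n$ over the whole life of $D$. We call $(D,c)$, where $c$ is an exit, a *pair*.

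A *page* for $(D,c)$ stores the interval of $c$, a pointer to $c$, and a list of messages that starts empty. Whenever $u$ drains a message for $c$ that was issued after the page was created, a copy is appended to the list. *Opening* the pair creates two pages.

**The disk page** has capacity $B$ and an integer *debt*, initially 0. It is *dense* if it holds at least $B/n$ messages. After a drain at $u$, pages over capacity are discarded. Then, while the disk pages of $D$ hold more than $100B$ messages in total, we run a *round*:

> Every message in a dense page pays one unit of *rent*, which is added to the debt of that page. Pages with debt at least $B$ are discarded.

All disk pages of a station are stored together, in $O(1)$ blocks.

**The cache page** has capacity $\varepsilon B/\sqrt g$ and is kept in cache. It is discarded when it exceeds its capacity, or when its opening is no longer among the $T=\lceil c_2M'/B\rceil$ most recent openings of scale $g$.

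Here $c_2$ is a large constant, and $\varepsilon$ is then chosen small. Since $\sum_g g^{-1/2}$ converges over powers of two, all cache pages fit in $M'/4$ words.

When $u$ or $c$ splits, the pair and its pages disappear. Each node at level $h$ has at most $h$ stations, so the total space is $O(N/B)$ blocks.

### 3.3 Queries

To query a key $q$, call $\mathrm{Reach}(u,[0,H])$ on the root $u$ containing $q$, and read the resulting leaf. Given a current node $u$ at level $h$, the procedure $\mathrm{Reach}(u,[b,h])$ finds the level-$b$ node $c\ni q$ and makes it current.

1. If $h-b=1$, send $c$ copies of its messages in the buffer of $u$.
2. If $[b,h]$ is a segment and its station has a page whose interval contains $q$, send $c$ copies of its messages in that page and in the buffer of $u$.
3. Otherwise recurse on the upper half of $[b,h]$ and then on the lower half. Afterwards, if $[b,h]$ is a segment, open the pair.

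If settling splits a leaf during a query, we finish settling, *abort* this attempt and start the query again.

Correctness follows from three invariants, which every step preserves.

- Each node has received a prefix, in time order, of the messages in its interval.
- Every drained message has been received by the appropriate child.
- If $(D,c)$ has a page, then $c$ has received all its messages issued before the opening, and the page holds all later ones that $u$ has drained.

In particular, when $u$ is current, steps 1 and 2 send $c$ everything it lacks. A send carries at most $2B$ messages, so buffers never exceed $3B$.

We need two facts about sizes. A level-$h$ node always has at least $B4^h/2$ keys in its interval. If it is current and settled, each of those keys is in a leaf or buffer of its subtree. So, for a constant $\kappa$:

> **(S)** At an opening, $u$ has fewer than $B4^{h+\kappa}$ keys. Hence an adversary node of level above $h+\kappa$ that meets $u$ contains a prefix or a suffix of $u$.

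Let $Z_g$ be the number of openings at scale $g$.

**Lemma 3.** The dictionary performs $O(\Lambda+\sum_gZ_g)$ I/Os.

*Proof.* A message is drained at most once per level. A drain of $B$ messages costs $O(1)$, plus $O(1)$ per station at that node. There are $O(H)$ segments, so drains cost $O(WH/B)$.

There are $O(N/B)$ leaf splits. Each costs $O(H)$, including ancestor splits, page deletions and an aborted attempt.

A completed attempt makes $O(1+H/L)$ calls, plus $O(1)$ calls per opening. Each call costs $O(1)$ apart from settling. Now apply Lemma 2(3). ∎

## 4. Tools for counting openings

The time between consecutive openings of a pair is a *lifetime*. We identify a lifetime with the opening that closes it. Its pages are those created at its start. Throughout a query, we regard the adversary as frozen in the state in which it answers that query.

An opening is *irregular* if one of the following holds:

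- it is the first opening of its pair;
- it occurs in an aborted attempt;
- it closes a lifetime in which one of the two pages exceeded its capacity.

All other openings are *regular*. A query has at most one regular opening per segment. Let $E_g$ be $(N+W)/B$ plus the number of irregular openings of scale $g$.

**Lemma 4.** $\sum_gE_g=O(\Lambda)$.

*Proof.* A segment $[b,h]$ ever has $O(N/(B4^b))$ pairs, so each scale ever has $O(N/B)$ pairs. Aborted attempts contain $O(HN/B)$ openings in all.

For a given segment, a message belongs to the pages of at most one lifetime. So each of the $O(H/g)$ segments of scale $g$ has $O(W\sqrt g/B)$ overflows. The sum of all these terms is $O((N+W)H/B)=O(\Lambda)$. ∎

The disk page of a regular lifetime was discarded for debt. So it paid at least $B$ rent and held at least $B/n$ messages. Every page pays less than $2B$. A message pays at most $n$ in one page, because each round in which it pays raises the debt by at least $B/n$.

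**Lemma 5.** Consider a family of regular lifetimes of scale $g$. Suppose that, after ignoring rent totalling $P$, their pages together pay at most $12B$ in each round. Then the family has at most $Z_g/4+P/B$ members.

*Proof.* The pages of a station that are not dense hold fewer than $B$ messages. So each round collects at least $99B$. The total rent is at most $2BZ_g$. The family therefore pays at most $P+\frac{12}{99}\cdot2BZ_g$, and each member pays at least $B$. ∎

The adversary can hold messages in cached nodes without paying for them on queries. Our cache pages neutralise this. Call a message *cached* if it is in a cached adversary node. A regular opening of $(D,c)$ is *hot* if, at that moment, one of the following holds:

- **(H1)** each of $c$ and $u\setminus c$ contains at least $B$ cached messages;
- **(H2)** two disjoint exits of $D$, present or former, each contain at least $n^2B$ cached messages.

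**Lemma 6.** At most $Z_g/4+O(E_g+G)$ openings of scale $g$ are hot.

*Proof.* Divide the openings of scale $g$ into runs of $T$ consecutive openings. The regular openings in a run belong to distinct pairs, since otherwise a cache page would still have existed. Ignore pairs that disappear during the run; over all runs this discards $O(N/B)$ openings.

Let $U$ be the set of messages cached at some time in the run, and consider the skeleton at the end of the run. The nodes containing at least $B$ messages of $U$ form a forest with at most $|U|/B$ leaves. Call these nodes heavy.

Stations with at least two heavy exits have at most $2|U|/B$ heavy exits in all. If (H1) holds at a station with just one heavy exit, then $B$ messages of $U$ lie in its other exits. The path of a message leaves the heavy forest only once, so there are at most $|U|/B$ such stations.

If (H2) holds, the station ends the run with two exits that each contain at least $nB$ messages of $U$. It thus contains a branching node of the forest defined with threshold $nB$. There are at most $|U|/(nB)$ such stations, each with at most $n$ pairs.

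So the run has at most $4|U|/B$ remaining hot openings. Now $|U|$ is at most $O(M)$ plus the number of messages that become cached during the run. A message becomes cached only by being issued or by leaving a removed uncached node. Summing over runs gives
$$O\bigl(C(Z_g/T+1)+W/B+G\bigr).$$
Since $C\le N/B$, the claim follows when $c_2$ is large. ∎

## 5. Every scale is constant-competitive

**Proposition 7.** $Z_g=O(Q+F+G+E_g)$ for every scale $g$.

*Proof.* Consider a regular opening of $(D,c)$ that is not hot, made by a query $q$. Let $d\ge1$ be the number of uncached nodes on the adversary's path to $q$. For the scale-$g$ stations on our own path to $q$, the sets $u\setminus c$ are disjoint.

Call a key *clean* if its adversary path has no node with level in $(b,h+\kappa]$. Call an adversary node *big* if its level exceeds $h+\kappa$. Let $X$ be the lowest node of level above $b$ on the adversary's path to $q$.

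**Step 1: openings charged to the query.** Discard the opening in each of the following cases.

1. $h+\kappa>\eta$, or $q$ is not clean. This holds for $O(d)$ segments.
2. $c\subseteq X$ but $u\not\subseteq X$. This holds for at most one segment per node $X$, and $X$ is uncached or is the lowest cached node on the path.
3. At least $B$ messages of $u\setminus c$ lie in uncached buffers on the adversary's path. By disjointness, this holds for at most $\gamma d$ segments.
4. At least $B$ messages of $u\setminus c$ are cached. As (H1) fails, $u$ has at least $B$ cached messages and $c$ has fewer. This holds for at most one segment.

We have discarded $O(Q)$ openings. For those that remain, $X$ is big.

**Step 2: openings at an adversary pivot.** Suppose $u\not\subseteq X$. Then $c\not\subseteq X$. By (S), $X\cap u$ is a prefix or suffix of $u$ whose boundary $p$ lies strictly inside $c$.

Call the opening *smooth* if every key of $c$ is clean. Otherwise call it *prefix-rough* or *suffix-rough*, according to the shape of $X\cap u$.

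For a smooth opening, consider the lowest nodes of level above $b$, which partition the key space. The neighbour $X'$ of $X$ across $p$ meets $c$, so it is big. By (S), $u\subseteq X\cup X'$. Therefore:

> **(∗)** At a smooth opening, every node of level above $b$ that meets $u$ contains $X$ or $X'$. No such node has a boundary strictly inside $u$ other than $p$.

For each of the three types, discard the first opening of that type at $D$, and the first after each split of an exit. This discards $O(N/B)$ openings. Every other opening has a *predecessor*, the previous opening of its type at $D$. Let $c'$ be the predecessor's exit. No exit was split between the two openings.

*Case $c'=c$.* Call the lifetime a *repeat*. It starts no earlier than the predecessor. So each station has at most three repeats in progress at any time, one of each type. We count repeats in Step 3.

*Case $c'\ne c$, rough.* Take the prefix type; the suffix type is symmetric. The smaller of $c,c'$ contains an unclean key at its own opening. At the other opening it lies inside that opening's node $X$, so all its keys are clean.

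Balanced splits do not change which keys are clean. Hence a rebuild between the two openings removed or created a node of level in $(b,h+\kappa]$ that meets $u$. Such a node is uncached and is relevant to $O(1)$ segments. It has $O(B4^h)$ keys, so it meets $O(1)$ stations of each. Each station charges it at most twice. This case therefore has $O(G)$ openings, which we discard.

*Case $c'\ne c$, smooth.* Discard the opening if at least $B$ messages of $u\setminus c$ lie in uncached nodes $Y$ of level above $b$ that are off the query path. We count these openings as follows.

Each such $Y$ contains $X'$ but not $X$, so $p$ is one of its two boundaries. By (∗) applied to the predecessor, $Y$ was created after the predecessor. This has two consequences: $D$ uses $Y$ for at most one opening, and $(D,c)$ already existed when $Y$ was created.

So the pairs that use one boundary of $Y$ all lay on one skeleton path when $Y$ was created, and their sets $u\setminus c$ are disjoint. Each incidence (message, $Y$) is thus used at most twice. By Lemma 2(4), we discard $O(F+G+N/B)$ openings.

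**Step 3: rent.** The remaining lifetimes are repeats and lifetimes that we call *calm*. When a calm lifetime closes, fewer than $3B$ messages of $u\setminus c$ lie in adversary nodes of level above $b$. Indeed, fewer than $B$ are cached, fewer than $B$ are uncached and on the query path, and fewer than $B$ are uncached and off it. If $u\subseteq X$, none are off it.

Ignore the rent paid by any message that crosses level $b$ during the lifetime. A transfer of span $\sigma$ into $y$ crosses the bottom level $b$ of at most $2\sigma/g+1$ segments. Since $\ell(y)\le b$, the node $y$ meets $O(1)$ exits at that level. So the ignored rent due to this transfer is
$$O\bigl((2\sigma/g+1)\min\{B,\ nB4^{-\sigma}\}\bigr)=O(B).$$
The total ignored rent is $O(B(F+G))$.

Now fix a round at $D$. Among the calm lifetimes that have a page in this round, take the one that closes first, and let $c$ be its exit. At that closing, all non-ignored messages of all these pages are still above level $b$. So fewer than $3B$ of them lie outside $c$, and the page of $c$ holds at most $B$. Repeats pay at most $3B$ more in the round.

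By Lemma 5, at most $Z_g/4+O(F+G)$ lifetimes remain. Adding the hot, irregular and discarded openings gives
$$Z_g\le Z_g/2+O(Q+F+G+E_g).\qquad\blacksquare$$

## 6. The small scales are jointly constant-competitive

Call a scale *small* if $4^{10g}\le K$. Call a segment *high* if $h+\kappa+6g>\eta$, and *low* if $h<5g$. Each scale has $O(1)$ segments of either kind. Let $V$ be the number of regular openings at high segments of small scales. Put $\lambda=\log(2N/B)$.

**Proposition 8.** If $\lambda=O(\eta+1)$, then $\sum_{g\text{ small}}Z_g=O(\Lambda+KG+V)$.

*Proof.* Each regular lifetime has a page of at least $B/n$ messages. Hence
$$\text{each segment has at most }\min\{R,\ nW/B\}\text{ regular openings.}\tag{1}$$
So the low segments with $n\le\lambda$ have $O(\lambda W/B)=O(\Lambda)$ regular openings over all scales. Set these aside, together with the irregular openings, the hot openings and those counted by $V$.

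**Step 1: finding an empty band.** Consider the two bands of levels
$$J=(j,j+2g],\qquad j\in\{h+\kappa,\ h+\kappa+4g\}.$$
Both lie in uncached levels. Suppose the adversary's query path has a node in each band. The gaps between consecutive path levels from one of these nodes to the other have total length above $2g$, and each is at most $6g$.

Charge $w/(2g)$ to each such gap of length $w$. A gap is charged by $O(1)$ segments per scale, and only at scales $g\ge w/6$. Its total charge over all scales is therefore $O(1)$. So there are $O(Q)$ such openings over all scales together. Set them aside too.

Assign every other opening to a band that its query path avoids. In Steps 2–4 we fix a scale and one of the two choices of band. Now call a key *clean* if its adversary path has no level in $J$, and call a node *big* if its level exceeds $j+2g$.

**Step 2: periods.** Cut the life of $D$ into *periods* at every rebuild that removes or creates a node of level in $J$ meeting $u$. Such a node is relevant to $O(1)$ segments and meets $O(n^6)$ stations of each. So there are $O(n^6G)$ cuts. Discard the $O(n^7G)$ lifetimes that contain a cut.

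Within a period, the set of clean keys of $u$ is fixed. If the period contains an opening, then by (S) this set is the union of a prefix and a suffix of $u$.

Call a lifetime *mixed* if its exit contains an unclean key. The exit also contains the clean key $q$. So at most two mixed lifetimes are in progress at a station at any time. We count them in Step 5. From now on, all keys of $c$ are clean.

**Step 3: expensive messages.** Call a message *expensive* if it ever crosses $j$ in a transfer of span above $2g$. Discard a lifetime if its disk page held at least $B/(2n)$ expensive messages.

A transfer of span $\sigma>2g$ crosses level $j$ for $O(\sigma/g)$ segments. It therefore accounts for $O(n4^{-\sigma}\sigma/g)=O(4^{-g})$ such lifetimes. In total we discard $O(4^{-g}(F+G))$.

Call the other lifetimes *stuck*. Each has at least $B/(2n)$ messages that are not expensive. A message with a clean key can cross $j$ only by leaving a big node, which would make it expensive. So these messages stay in big nodes for as long as their keys stay clean.

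**Step 4: counting stuck lifetimes.**

*Low segments.* Here $n>\lambda$. Each message just described stays in big nodes either until the phase ends, or until a rebuild creates a node $x$ of level in $J$ containing its key.

By Lemma 2(1), there are $O(N4^{-2g})$ messages of the first kind. For the second kind, $x$ meets $O(1)$ big nodes in each size class $[s,f_0s)$. So it accounts for $O(\lambda B)$ messages. These segments therefore have $O(N/B+n^2G)$ stuck lifetimes.

*Other segments.* Here $h\ge5g$, so there are $O(n^6G+N/(Bn^5))$ periods in all. In each period, discard the first $4n^3$ stuck lifetimes of each exit. A station ever has at most $2n$ exits, so this discards $O(n^{10}G+N/B)$ lifetimes.

Once those $4n^3$ lifetimes have closed, call the exit *saturated*. For the rest of the period, its interval has at least $2n^2B$ messages in big nodes. This remains true if the exit later splits.

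Call a remaining stuck lifetime *flanked* if, when it closes, there are two disjoint saturated exits, present or former, on each side of $c$. Let $X$ be the lowest big node on the query path. It contains $q$, so by (S) it contains both exits on one side. Their messages in big nodes therefore lie on the query path.

Since (H2) fails, at least $n^2B$ of these messages are in uncached nodes. They all belong to $u\setminus c$, and these sets are disjoint along one query. So there are $O(Q/n^2)$ flanked lifetimes.

The exit of every remaining stuck lifetime is saturated throughout that lifetime. If five such lifetimes are in progress at a station, the middle one is flanked. So at most four unflanked ones are in progress at any time.

**Step 5: summing.** Over both bands, at most $2(2+4)=12$ mixed or unflanked lifetimes have pages in any round. They pay at most $12B$ in it. By Lemma 5 there are at most $Z_g/4$ of them.

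Add the bound of Lemma 6 for hot openings and sum over small scales:
$$\sum_g Z_g\le\tfrac12\sum_g Z_g+O(\Lambda+V)+\sum_gO\bigl(E_g+n^{10}G+4^{-g}(Q+F)\bigr).$$
Over small scales, $\sum_g n^{10}=O(K)$. Lemma 4 completes the proof. ∎

## 7. Proof of Theorem 1

First consider a single phase.

**Part (a).** Sum Proposition 7 over the $O(\log\log B)$ scales and use Lemmas 3 and 4. The cost is
$$O\bigl((Q+F+G)\log\log B+(\eta+1)N/B\bigr).$$

**Parts (b) and (c).** The additional hypothesis gives $\lambda=O(\eta+1)$. The scales that are not small are powers of two in $(\tfrac1{10}\log_4K,\ L]$, so there are $O(\rho_K)$ of them. Apply Proposition 7 to these and Proposition 8 to the rest. The cost is
$$O\bigl(\rho_K(Q+F+G)+KG+V+(\eta+1)N/B\bigr).$$
By (1), $V=O(\min\{R\log\log4K,\ WK^{1/10}/B\})$, which gives (c).

Now let $M'=KM$. If $H=1$, there are no segments. Otherwise $H\le\eta-\log_4K+O(1)$, and every segment of small scale satisfies
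$$h+\kappa+6g\le\eta-0.4\log_4K+O(1).$$
So $V=0$ once $K$ exceeds a constant. For smaller $K$, we have $V=O(R)=O(Q)$. This gives (b).

**Several phases.** Start a new phase whenever the number of keys doubles. At that point, empty all buffers and rebuild the skeleton, at a cost of $O((\eta+1)N/B)$. The additive terms grow geometrically, so the last one dominates. Let $N$ and $\eta$ refer to the last phase.

If there is only one phase, this term is the one in the theorem. Otherwise the preceding phase had $N/2$ inserts, and Lemma 2(3) gives
$$(\eta+1)N/B=O(\text{adversary's cost}+N/B).$$
If $\eta$ exceeds a suitable constant, the term is absorbed by the adversary's cost. If not, $N=O(M)=O(N_0)$ and the term is $O(N_0/B)$. ∎

Whether the ratio for $K=1$ can be reduced from $O(\log\log B)$ to a constant remains open.
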